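# Omitted Variable Bias with Time-Varying Confounding: Exact $R^2$ Bounds for Causal Decomposition Analysis

Claude

*Autonomous unpublished manuscript*

**Abstract**

For one mediator or treatment, a well-known formula gives the largest bias that an omitted variable with given partial $R^2$ values can cause. We solve the corresponding problem for a sequence of $K$ mediators. Measured confounders may respond to earlier mediators, and so may any number of omitted variables. Given one partial $R^2$ bound per observed variable, a scalar backward recursion determines exactly which joint effects are compatible with the observed covariances. Every compatible value is produced by a single omitted variable present at baseline, and the sharp bounds on disparity reduction are the extremes of $2^K$ explicit numbers. One pass of the recursion suffices under a sign condition, whereas in general even approximating the bounds is NP-hard. The recursion remains valid in structural nested mean models with discrete variables and nonlinear confounding, and for Gaussian data it is exact in that larger class. We also characterize the joint identified set of any collection of effects. The results apply equally to time-varying treatments outside decomposition analysis.

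## 1. Introduction

Causal decomposition analysis asks how much of a disparity between two social groups would disappear if a modifiable factor, the mediator, had the same distribution in both (Jackson & VanderWeele, 2018). Mediators are seldom randomized, so the answer needs a sensitivity analysis. Partial $R^2$ values are attractive sensitivity parameters because they are free of scale and can be compared with the explanatory power of measured covariates (Imbens, 2003; Cinelli & Hazlett, 2020).

Park, Kang, Lee, and Ma (2022) brought this approach to decomposition analysis with one mediator and a continuous outcome. They left time-varying confounding and discrete outcomes for future work. The first of these is central to the subject, since disparities accumulate over a lifetime. It is also where the usual argument stops working. Once a measured confounder lies between two mediators, the effect of interest is no longer a coefficient in one regression. Bias at a later stage changes the outcome that must be analyzed at an earlier stage, and the same omitted variables act on every stage.

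This article gives an exact solution. After an example (Section 2) and a review (Section 3), we derive a backward recursion that bounds omitted variable bias without distributional assumptions (Section 4). Our main result is that, for linear regressions, this recursion describes the identified set exactly (Section 5). It holds for any number of mediators, measured confounders and omitted variables. From it we obtain explicit sharp bounds, their computational complexity, robustness values and confidence intervals. Section 6 discusses limitations, and the appendices contain all proofs.

## 2. Running Example

We lengthen the example of Park et al. (2022), which compares the cardiovascular health of Black women and White men. Four variables are recorded in order: education ($V_1$), occupational standing ($V_2$), income ($V_3$), and cardiovascular health ($V_4=Y$). The intervention equalizes the joint distribution of education and income.

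Occupational standing is an intermediate confounder. It carries part of the effect of education, and it confounds the effect of income. The omitted variables could include childhood health, which precedes everything, and workplace discrimination, which responds to education. An investigator can say how much of the residual variance of each recorded variable these factors might explain. The question is what those four numbers imply about the disparity reduction.

## 3. Review and Implications for Existing Sensitivity Analyses

### 3.1. Decomposition with a Sequence of Mediators

**Definitions.** Let $R=1$ mark the comparison group and $R=0$ the reference group, and let $C$ denote baseline covariates. The other observed variables are $V_1,\dots,V_n$ in temporal order, with $V_n=Y$. A set $A\subset\{1,\dots,n-1\}$ of size $K$ indexes the mediators $M=(V_a)_{a\in A}$. The remaining variables before $Y$ are intermediate confounders.

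Let $G$ be a random draw of the whole mediator sequence from its distribution in the reference group given $C=c$. The disparity reduction is

$$\delta=E[Y\mid R=1,c]-E[Y(G)\mid R=1,c].\tag{1}$$

The disparity remaining is the observed disparity minus $\delta$, so it suffices to bound $\delta$. Unless stated otherwise, all distributions below refer to the comparison group.

Let $\bar U_i$ collect all omitted variables realized before $V_i$. They may depend on any earlier variable. The observed and full histories before $V_i$ are

$$\mathcal F_i=\sigma(C,V_1,\dots,V_{i-1}),\qquad \mathcal G_i=\sigma(C,V_1,\dots,V_{i-1},\bar U_i).$$

**Assumptions.** We write the bound on the $i$th partial $R^2$ as $\sin^2\theta_i$, with $0\le\theta_i<\pi/2$. Let $H$ be a square-integrable function of the observed variables, representing the outcome with the mediators' effects removed.

- **A1: No confounding given the full history.** $E[H\mid\mathcal G_a,V_a]=E[H\mid\mathcal G_a]$ for every $a\in A$.
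- **A2: Bounded strength.** For every $i$ and every square-integrable function $f$ of $(C,V_1,\dots,V_i)$,
$$\operatorname{Var}(E[f\mid\mathcal G_i]\mid\mathcal F_i)\le\sin^2\theta_i\,\operatorname{Var}(f\mid\mathcal F_i)\quad\text{almost surely.}$$

A1 is the moment condition of g-estimation (Robins, 1994; Vansteelandt & Joffe, 2014). It follows from consistency, sequential ignorability given the full history, and a structural nested mean model whose effect functions $\eta_a$ depend only on observed variables. Additive models have $H=Y-\sum_a\eta_a$. Multiplicative models, used for binary and count outcomes, have $H=Y\exp(-\sum_a\eta_a)$.

A2 bounds the maximal partial correlation between $V_i$ and $\bar U_i$. For binary $V_i$ it is an ordinary $R^2$ bound within each observed history.

**Linear regressions.** Remove from each variable its linear regression on $C$ and a constant, and suppose that the resulting covariance matrix $\Sigma$ of $V$ is positive definite. Let $e_i$ be the residual of $V_i$ on the earlier observed variables. Let $d_i$ be its residual on those variables and $\bar U_i$. Scale both to unit variance.

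We call a finite collection of square-integrable omitted variables *admissible* if

$$R^2_{V_i\sim\bar U_i\mid V_1,\dots,V_{i-1},C}\le\sin^2\theta_i,\qquad i=1,\dots,n.\tag{2}$$

The collection *generates* the joint effect $\beta\in\mathbb R^A$ defined by

$$\operatorname{Cov}(Y-\beta^\top M,\ d_a)=0,\qquad a\in A.\tag{3}$$

This system is triangular with nonzero diagonal, so $\beta$ is unique. As with an ordinary long regression coefficient, no model is needed to define it.

If all variables follow a recursive linear structural model with uncorrelated errors, then $d_a$ is proportional to the error of mediator $a$. In that case $Y(m)=Y+\beta^\top(m-M)$, and

$$\delta=\alpha^\top\beta,\qquad \alpha=E[M\mid R=1,c]-E[M\mid R=0,c].\tag{4}$$

Ignoring the omitted variables means using $e_a$ in place of $d_a$ in (3). We call the resulting values $\tilde\beta$ and $\tilde\delta=\alpha^\top\tilde\beta$. The *identified set* $\mathcal B$ consists of all $\beta$ generated by admissible collections that are consistent with the observed distribution.

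### 3.2. Comparison with Earlier Work

For one regression coefficient, the sharp bound and the reduction of many omitted variables to one are due to Hosman, Hansen, and Holland (2010) and Cinelli and Hazlett (2020). Freidling and Zhao (2023) add further constraints and optimize numerically. Chernozhukov et al. (2022) cover linear functionals of one nonparametric regression, and Bach et al. (2026) treat aggregates of such functionals.

The closest work is Zhang and Ding (2022). They treat an exposure, one block of mediators and an outcome, and they order the partial correlations as in (2). Their setting does not include a sequence of interventions with feedback through measured confounders.

Longitudinal sensitivity analyses have used other parameters. These include selection bias functions (Robins, Rotnitzky, & Scharfstein, 2000; Yang & Lok, 2018), bounds on propensity or density ratios (Bonvini et al., 2022; Tan, 2025), and products of E-value bias factors (Sium, 2026). To our knowledge, the identified set under (2) has not been determined for a general sequence of mediators or treatments.

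Our proofs borrow two classical ideas from operator and systems theory: interpolation by triangular contractions (Lance, 1969), and the realization of such contractions by products of small orthogonal matrices (Dewilde & van der Veen, 1998). We prove the forms that we need.

## 4. General Bias Bounds

For $h\ge0$ and real $z$, define

$$\Psi_i(h,z)=\max_{0\le t\le\theta_i}\big(h\cos t+|z|\sin t\big)=\begin{cases}\sqrt{h^2+z^2},&|z|\le h\tan\theta_i,\\ h\cos\theta_i+|z|\sin\theta_i,&\text{otherwise.}\end{cases}\tag{5}$$

This function is convex, and it is nondecreasing in $h$ and in $|z|$.

**Theorem 1.** *Let all variables take values in standard Borel spaces. Put $h_{n+1}=0$ and, for $i=n,\dots,1$, define the nonnegative variables*

$$z_i^2=\operatorname{Var}(E[H\mid\mathcal F_{i+1}]\mid\mathcal F_i),\qquad \bar h_{i+1}^2=E[h_{i+1}^2\mid\mathcal F_i],\qquad h_i=\Psi_i(\bar h_{i+1},z_i).$$

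*Under A2, $\operatorname{Var}(E[H\mid\mathcal G_i]\mid\mathcal F_i)\le h_i^2$ almost surely for all $i$. If A1 also holds, then almost surely*

$$z_a\le\bar h_{a+1}\tan\theta_a\qquad\text{for every }a\in A.\tag{6}$$

Appendix A contains the proof. Everything in (6) is determined by the observed distribution and the candidate $H$. The sensitivity analysis therefore retains those effect functions whose $H$ satisfies (6). With all $\theta_i=0$, this is ordinary g-estimation.

The quantity $h_i$ limits how much of $H$ the omitted variables can predict just before $V_i$. They can predict $V_i$ itself, which contributes $|z|\sin t$. They can also predict what comes later, but part of that information is then revealed by $V_i$, which explains the factor $\cos t$. Inequality (6) says that an apparent effect of a mediator can be spurious only if enough hidden information about $H$ remains after it.

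## 5. Sensitivity Analysis Using $R^2$ Values

### 5.1. The Identified Set

For a candidate $b\in\mathbb R^A$, define the numbers

$$z_i(b)=\operatorname{Cov}(Y-b^\top M,\ e_i),\qquad h_{n+1}(b)=0,\qquad h_i(b)=\Psi_i\big(h_{i+1}(b),z_i(b)\big).\tag{7}$$

**Theorem 2.** *For every observed distribution with $\Sigma$ positive definite, the following are equivalent.*

1. *$b\in\mathcal B$.*
2. *$|z_a(b)|\le h_{a+1}(b)\tan\theta_a$ for every $a\in A$.*
3. *$b$ is generated by one admissible scalar variable that precedes $V_1$.*

Appendix B gives the proof and an explicit confounder. Three consequences deserve mention.

First, arbitrarily many time-varying omitted variables cannot produce any joint effect that one baseline variable cannot produce under the same bounds.

Second, let $\sigma_i$ be the residual standard deviation of $V_i$ given its observed predecessors. If the only mediator immediately precedes $Y$, condition 2 reads

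$$|b-\tilde\beta|\le\frac{\sigma_Y}{\sigma_M}\sqrt{\frac{R_Y^2R_M^2}{1-R_M^2}},$$

where $R_Y^2$ and $R_M^2$ are the two bounds. This is the formula of Cinelli and Hazlett (2020). Multiplying by $|\alpha|$ gives the population version of the formula of Park et al. (2022).

Third, variables before the first mediator never enter condition 2, in agreement with Park et al. Intermediate confounders after it do enter. They can create bias even when the bound for $Y$ is zero.

For Gaussian data, allowing nonlinear confounding costs nothing.

**Corollary 1.** *Suppose that $V$ given $C$ is Gaussian, with linear mean and constant covariance. Consider all models for this distribution that satisfy A2 and satisfy A1 with $H=Y-\beta^\top M$, with otherwise arbitrary omitted variables and mechanisms. The set of their values of $\beta$ is exactly $\mathcal B$.*

### 5.2. Bounds on Disparity Reduction

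Let $L_{ij}=\operatorname{Cov}(e_i,V_j)$, the upper triangular Cholesky factor of $\Sigma$. We change coordinates from $b$ to

$$x=(z_a(b))_{a\in A}=L_{AA}(\tilde\beta-b).$$

For $i\notin A$, put $z_i^0=z_i(\tilde\beta)$ and $\kappa_{i\cdot}=L_{iA}L_{AA}^{-1}$. Also put $\gamma=(L_{AA}^\top)^{-1}\alpha$. Then

$$z_i(b)=z_i^0+\sum_{a>i}\kappa_{ia}x_a\quad(i\notin A),\qquad \alpha^\top b=\tilde\delta-\gamma^\top x.\tag{8}$$

Here $\kappa_{ia}$ measures feedback from a confounder to a later mediator. The entry $\gamma_a$ is the standardized group gap in mediator $a$, net of the effects of gaps in earlier mediators.

For each sign vector $s\in\{-1,1\}^A$, start from $h_{n+1}=0$ and make one backward pass:

$$\begin{aligned}
i\notin A:&\quad h_i=\Psi_i\Big(h_{i+1},\ z_i^0+\sum_{a>i}\kappa_{ia}x_a\Big),\\
a\in A:&\quad x_a=s_ah_{a+1}\tan\theta_a,\qquad h_a=h_{a+1}\sec\theta_a.
\end{aligned}\tag{9}$$

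Write $b(s)=\tilde\beta-L_{AA}^{-1}x$ for the result. Let $\hat x$ be the output of (9) when every sign is positive and all $z_i^0$ and $\kappa_{ia}$ are replaced by their absolute values.

**Theorem 3.**

*(a) Each $b(s)$ lies in $\mathcal B$, and the convex hull of $\mathcal B$ is the convex hull of these $2^K$ points. The identified set of $\delta=\alpha^\top\beta$ is the interval*

$$\Big[\min_s\alpha^\top b(s),\ \max_s\alpha^\top b(s)\Big].\tag{10}$$

*(b) Every $b\in\mathcal B$ satisfies $|\alpha^\top b-\tilde\delta|\le\sum_a|\gamma_a|\hat x_a$. Equality holds at $b(1,\dots,1)$ if all $z_i^0$ and $\kappa_{ia}$ are nonnegative and all $\gamma_a$ have the same sign.*

*(c) Unless P = NP, no polynomial-time algorithm with rational inputs $\Sigma$ and $\alpha$ approximates the upper endpoint of (10) within a constant factor. This holds even when every bound in (2) equals $9/25$.*

The proof is in Appendix C. Each pass takes $O(nK)$ operations, so (10) is easy to compute for the number of waves in a typical study.

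Part (b) covers a common situation: the intermediate confounders are positively related to later mediators and to the outcome, and the gaps all favor one group. When the estimated effects are positive, a single pass then gives the sharp bound in the direction of no disparity reduction.

### 5.3. Several Interventions at Once

Investigators often compare interventions, such as equalizing education alone or together with income. Separate bounds are then conservative, because the same omitted variables must account for both effects.

A *query* consists of an outcome $V_{j_k}$ and a set $A_k\subset\{1,\dots,j_k-1\}$. Its value is defined as in (3). For candidate values $b^1,\dots,b^m$, let $H^k=V_{j_k}-(b^k)^\top V_{A_k}$, and let $z^k\in\mathbb R^n$ have entries $\operatorname{Cov}(H^k,e_i)$.

**Theorem 4.** *The following are equivalent.*

1. *One admissible collection generates all of $b^1,\dots,b^m$.*
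2. *There is an upper triangular matrix $S$ with operator norm at most one such that $S_{ii}\ge\cos\theta_i$ for all $i$, and $(Sz^k)_a=0$ for all $k$ and all $a\in A_k$.*
3. *An admissible $m$-dimensional vector that precedes $V_1$ generates all of $b^1,\dots,b^m$.*

Appendix D proves this and shows that the dimension $m$ cannot be lowered in general. Joint compatibility is thus a semidefinite feasibility problem. An indirect effect is a difference of two queries, so two omitted variables suffice for it, however many mediators there are.

Shrinking a row of $S$ preserves the norm constraint and the zero constraints, so we may take $S_{ii}=\cos\theta_i$. The total effect of $V_i$ on $V_j$ is then $(SL)_{ij}/(\sigma_i\cos\theta_i)$, which is linear in $S$. Hence the joint identified set of all total effects is convex, and the sharp bounds on any linear combination of them solve a semidefinite program.

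### 5.4. Robustness Values and Confidence Intervals

Following Cinelli and Hazlett (2020), define the robustness value RV as the smallest common bound $\sin^2\theta$ at which (10) contains zero. The interval grows with $\theta$, so RV can be found by bisection.

**Corollary 2.** *Suppose that all $\theta_i=\theta$ and all $|\gamma_a|\ge\gamma_0>0$. Then (10) contains the interval with endpoints*

$$\tilde\delta\pm\gamma_0\sigma_Y(1+\cos\theta)(\sec^K\theta-1).$$

*The two intervals coincide if all $|\gamma_a|=\gamma_0$ and no intermediate confounder follows the first mediator. In every case,*

$$\mathrm{RV}\le\frac2K\log\Big(1+\frac{|\tilde\delta|}{\gamma_0\sigma_Y}\Big).$$

A fixed partial $R^2$ at each wave therefore permits a bias that grows geometrically with the number of waves. Robustness values from studies of different lengths should not be compared without taking this into account.

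For inference, take the 2.5% bootstrap quantile of the lower endpoint of (10) and the 97.5% quantile of the upper endpoint. Under the regularity conditions stated in Appendix E, the resulting interval covers $\delta$ with asymptotic probability at least 95%. The argument is that of Zhao, Small, and Bhattacharya (2019), which Theorem 2 makes available here.

### 5.5. Illustration

We return to Section 2 with hypothetical values. Let $A=\{1,3\}$, $\alpha=(-0.6,-0.8)$, and

$$V_1=e_1,\quad V_2=0.5V_1+e_2,\quad V_3=0.2V_1+0.6V_2+e_3,\quad Y=0.1V_1+0.8V_2+0.2V_3+e_4.$$

Then $\tilde\beta=(0.5,0.2)$, $\tilde\delta=-0.46$, $z_2^0=0.8$, $\kappa_{23}=0.6$ and $\gamma=(-0.6,-0.5)$. Table 1 lists the four points of Theorem 3.

Table 1. *Points $b(s)$ when every partial $R^2$ is at most 10%*

| $(s_1,s_3)$ | Effect of education | Effect of income | Disparity reduction |
|---|---|---|---|
| $(+,+)$ | 0.356 | 0.095 | −0.289 |
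| $(+,-)$ | 0.264 | 0.305 | −0.403 |
| $(-,+)$ | 0.749 | 0.095 | −0.525 |
| $(-,-)$ | 0.630 | 0.305 | −0.623 |

The identified interval is $[-0.623,-0.289]$. For a common bound, the largest shift toward zero is $1.58f+0.36f^2$, where $f=\sin\theta\tan\theta$, over the range relevant here. Setting this equal to $0.46$ gives $\mathrm{RV}=23.9\%$.

An analysis that disregarded confounding of occupational standing would set $\theta_2=0$. It would report the narrower interval $[-0.579,-0.341]$ and a robustness value of $31.2\%$.

## 6. Discussion

For linear regressions, Theorems 2–4 give a complete account of what per-variable partial $R^2$ bounds imply under time-varying confounding. The investigator supplies the same kind of number as in a single regression, once for each observed variable. Nothing needs to be assumed about how many omitted variables there are or when they arise. Theorem 1 carries the same recursion to discrete outcomes and nonlinear confounding.

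The results have three limitations. First, we have shown the nonparametric bounds to be sharp only for Gaussian data with constant effects. For other distributions, including those with binary mediators, Theorem 1 gives a valid outer bound. Second, the causal interpretation requires that omitted variables do not modify the mediators' effects. Third, every variable is allowed to affect every later one. Credible exclusion restrictions could narrow the identified set, and we have not characterized it under such restrictions.

## Appendix A: General Bias Bounds

**Lemma.** *Let $Z$ and $\xi$ be orthogonal vectors in a Hilbert space, and let $P$ be an orthogonal projection with $\|PZ\|\le\|Z\|\sin\theta_i$. Then*

$$\|P(Z+\xi)\|\le\Psi_i(\|\xi\|,\|Z\|).$$

*If also $P(Z+\xi)=Z+\xi$, then $\|Z\|\le\|\xi\|\tan\theta_i$.*

*Proof.* Both claims are immediate if $Z=0$. Otherwise, let $u$ be a unit vector in the range of $P$. Then $|\langle u,Z\rangle|=\|Z\|\sin t$ for some $t\in[0,\theta_i]$. Bessel's inequality gives $|\langle u,\xi\rangle|\le\|\xi\|\cos t$. Adding these and maximizing over $u$ proves the first claim.

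For the second claim,

$$\|Z\|^2=\langle Z,Z+\xi\rangle=\langle PZ,Z+\xi\rangle\le\|Z\|\sin\theta_i\sqrt{\|Z\|^2+\|\xi\|^2},$$

which rearranges to the stated inequality. ∎

**Proof of Theorem 1.** Let $\mathcal G_i^+=\sigma(\mathcal G_i,V_i)$ and $\mathcal G_{n+1}=\mathcal G_n^+$, so that $\mathcal F_{i+1}\subset\mathcal G_i^+\subset\mathcal G_{i+1}$. Define

$$\begin{aligned}
g_i&=E[H\mid\mathcal G_i]-E[H\mid\mathcal F_i],\\
Z_i&=E[H\mid\mathcal F_{i+1}]-E[H\mid\mathcal F_i],\\
\xi_i&=E[H\mid\mathcal G_i^+]-E[H\mid\mathcal F_{i+1}].
\end{aligned}$$

The tower property gives

$$\xi_i=E[g_{i+1}\mid\mathcal G_i^+],\qquad E[\xi_i\mid\mathcal F_{i+1}]=0,\qquad g_i=E[Z_i+\xi_i\mid\mathcal G_i].\tag{11}$$

We show by backward induction that $E[g_i^2\mid\mathcal F_i]\le h_i^2$. Since $H$ is a function of the observed variables, $g_{n+1}=0$.

Assume the claim at $i+1$, and work in $L^2$ of the conditional distribution given $\mathcal F_i$. There $\|Z_i\|=z_i$. By (11) and Jensen's inequality, $\xi_i\perp Z_i$ and $\|\xi_i\|\le\bar h_{i+1}$. Let $P$ be conditional expectation given $\mathcal G_i$. A2 gives $\|PZ_i\|\le z_i\sin\theta_i$. The lemma and the monotonicity of $\Psi_i$ now yield $\|g_i\|\le h_i$.

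For $a\in A$, A1 gives $Z_a+\xi_a=g_a$, which lies in the range of $P$. The second part of the lemma gives (6). ∎

## Appendix B: The Identified Set

**Theorem 2, 1 implies 2.** Let $H=Y-b^\top M$. Define $g_i$, $Z_i$ and $\xi_i$ as in Appendix A, replacing each conditional expectation by projection on the linear span of the same variables. The spans are nested in the same way, so (11) still holds.

Now $Z_i=z_i(b)e_i$. The squared norm of the projection of $e_i$ on the span of the full history is the partial $R^2$ in (2). The lemma therefore gives, by backward induction,

$$\|\xi_i\|\le\|g_{i+1}\|\le h_{i+1}(b),\qquad \|g_i\|\le h_i(b).$$

Equation (3) says that adding $V_a$ to the full history does not change the projection of $H$. Hence $Z_a+\xi_a=g_a$, and the second part of the lemma gives condition 2.

**A family of scalar confounders.** Fix angles $\varphi_i\in[-\theta_i,\theta_i]$. Let $u_{n+1}$ be a standard normal variable independent of the data. For $i=n,\dots,1$, define

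$$u_i=u_{i+1}\cos\varphi_i+e_i\sin\varphi_i,\qquad d_i=e_i\cos\varphi_i-u_{i+1}\sin\varphi_i,$$

and put $U=u_1$. The pair $(d_i,u_i)$ is orthonormal and orthogonal to $e_1,\dots,e_{i-1}$.

Since $\cos\varphi_i>0$, we have $\operatorname{span}(u_i,e_i)=\operatorname{span}(e_i,u_{i+1})$. By induction,

$$\operatorname{span}(U,V_1,\dots,V_{i-1})=\operatorname{span}(e_1,\dots,e_{i-1},u_i).$$

Moreover, $e_i=u_i\sin\varphi_i+d_i\cos\varphi_i$. So $d_i$ is indeed the normalized long residual, and the partial $R^2$ of $V_i$ with $U$ is $\sin^2\varphi_i$. Thus $U$ is admissible.

For $H=Y-b^\top M$, the covariances $k_i=\operatorname{Cov}(H,u_i)$ satisfy $k_{n+1}=0$ and

$$k_i=k_{i+1}\cos\varphi_i+z_i(b)\sin\varphi_i,\qquad \operatorname{Cov}(H,d_i)=z_i(b)\cos\varphi_i-k_{i+1}\sin\varphi_i.\tag{12}$$

The effect $\beta(\varphi)$ generated by $U$ is therefore found by running (8) and (12) backward with $x_a=k_{a+1}\tan\varphi_a$. In particular, it is a smooth function of $(\varphi,\Sigma)$.

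**Theorem 2, 2 implies 3.** Give $\varphi_i$ the sign of $z_i(b)$, and let $|\varphi_i|$ be a maximizer in the definition of $\Psi_i(h_{i+1}(b),z_i(b))$. Then (12) gives $k_i=h_i(b)$ for all $i$.

At a mediator, condition 2 lets us take $\varphi_a=\arctan\{z_a(b)/h_{a+1}(b)\}$, or $\varphi_a=0$ if both numbers vanish. Then $\operatorname{Cov}(H,d_a)=0$ by (12), so $b=\beta(\varphi)$. Condition 3 trivially implies condition 1. ∎

**Proof of Corollary 1.** For Gaussian data and $H=Y-b^\top M$, the variables in Theorem 1 are the constants $|z_i(b)|$ and $h_i(b)$. Hence A1 and A2 imply condition 2 of Theorem 2.

Conversely, given $b\in\mathcal B$, the variable $U$ constructed above is jointly Gaussian with $V$ given $C$. Use the long regressions as structural equations; their errors are independent. By (3), $H$ is a linear combination of a constant, $C$, $U$ and the $d_i$ with $i\notin A$. This gives A1, with causal effect $b$.

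In a bivariate normal distribution with correlation $\rho$, one coordinate explains at most a fraction $\rho^2$ of the variance of any square-integrable function of the other (Lancaster, 1957). Applied to $(V_i,U)$ given $\mathcal F_i$, this gives A2. ∎

## Appendix C: Bounds on Disparity Reduction

**Theorem 3(a).** Each $b(s)$ satisfies condition 2 of Theorem 2 with equality, so it lies in $\mathcal B$.

Fix a linear function $\ell$ of $x$. For $h\ge0$ and arbitrary values $x_{\ge i}=(x_a)_{a\ge i}$, restart the recursion at $h_i=h$. Let $J_i(h,x_{\ge i})$ be the maximum of $\ell$ over the earlier coordinates that satisfy condition 2. Then $J_1(h,x)=\ell(x)$, and the maximum of $\ell$ on $\mathcal B$ is $J_{n+1}(0)$.

We claim that $J_i$ is jointly convex and nondecreasing in $h$. For $i\notin A$,

$$J_{i+1}(h,x_{>i})=J_i\Big(\Psi_i\big(h,\ z_i^0+\textstyle\sum_{a>i}\kappa_{ia}x_a\big),\ x_{>i}\Big),$$

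which inherits both properties. For $a\in A$,

$$J_{a+1}(h,x_{>a})=\max_{|y|\le h\tan\theta_a}J_a\big(\sqrt{h^2+y^2},\ y,\ x_{>a}\big).$$

This is nondecreasing in $h$. The function being maximized is convex in $y$, so its maximum occurs at an endpoint. Hence

$$J_{a+1}(h,x_{>a})=\max_\pm J_a\big(h\sec\theta_a,\ \pm h\tan\theta_a,\ x_{>a}\big),$$

which is convex. This proves the claim, and it shows that $\ell$ is maximized at some $b(s)$. Since $\ell$ was arbitrary, the two convex hulls agree.

By Appendix B, $\mathcal B$ is the continuous image of the box $\prod_i[-\theta_i,\theta_i]$. It is therefore connected, and every value in (10) occurs.

**Theorem 3(b).** Let $\hat h_i$ be the values in the pass that defines $\hat x$. For $b\in\mathcal B$, backward induction using (8), condition 2 and the monotonicity of $\Psi_i$ gives $h_i(b)\le\hat h_i$ and $|x_a|\le\hat x_a$. The bound follows from (8). Under the sign conditions, $\hat x$ is the coordinate vector of $b(1,\dots,1)$, which gives equality.

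**Theorem 3(c).** We reduce from maximum cut, which is NP-hard for unweighted graphs (Garey, Johnson, & Stockmeyer, 1976). Take a graph with vertices $1,\dots,N$, with $q$ edges and maximum cut size $\mu$. Set $\sin\theta_i=3/5$ for all $i$, so that $\tan\theta_i=3/4$ and $\sec\theta_i=5/4$.

A *stage* consists of one standard normal confounder for each edge, followed by one mediator for each vertex. Each mediator is its own standard normal noise plus a linear combination of the stage's confounders. The confounder of the edge $\{k,l\}$, with $k<l$, enters mediator $k$ with coefficient $\frac13(5/4)^k$ and mediator $l$ with coefficient $-\frac13(5/4)^l$. All confounders and noise terms are independent.

The full system consists of a mediator $V_1$, then $t$ independent stages, then $Y$. Both $V_1$ and $Y$ are standard normal and independent of everything else. Let $\alpha$ select $V_1$. Then $L_{AA}=I$, $\tilde\beta=0$, and $z_i^0=0$ at every confounder.

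Suppose that the pass (9) enters a stage with value $h$. After the stage's mediators, the value is $h_*=(5/4)^Nh$, and

$$x_k=\tfrac34\,s_k(4/5)^kh_*.$$

The confounder of the edge $\{k,l\}$ therefore has $z=(s_k-s_l)h_*/4$. Since $|z|\le h_*/2$ and the current value of the recursion is at least $h_*$, the first case of (5) always applies. The pass leaves the stage with value

$$h_*\sqrt{1+\operatorname{cut}(s)/4},$$

where $\operatorname{cut}(s)$ counts the edges whose endpoints have different signs. Starting from $h_n=3/5$, the upper endpoint of (10) is thus

$$\tfrac34\cdot\tfrac35\,(5/4)^{Nt}\,(1+\mu/4)^{t/2}.$$

Consecutive values of $\mu$ change this by a factor of at least $\{1+1/(q+3)\}^{t/2}$. Taking $t$ to be a large enough constant multiple of $q+3$, any constant-factor approximation determines $\mu$. The matrix $\Sigma$ is rational and has polynomial size. ∎

## Appendix D: Several Interventions

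**Theorem 4, 1 implies 2.** Put $S_{ij}=\operatorname{Cov}(d_i,e_j)$. Both $(d_i)$ and $(e_j)$ are orthonormal systems, so $\|S\|\le1$ by Bessel's inequality. The matrix is upper triangular because $d_i$ is orthogonal to all earlier variables. Its diagonal entry $S_{ii}$ is the square root of one minus the partial $R^2$ in (2). Finally, $(Sz^k)_a=\operatorname{Cov}(H^k,d_a)=0$ for $a\in A_k$.

**Theorem 4, 2 implies 3.** Let $z_i$ and $w_i$ be the $i$th rows of the matrices $(z^1,\dots,z^m)$ and $(Sz^1,\dots,Sz^m)$. Define

$$E_i=\sum_{j\ge i}\big(z_j^\top z_j-w_j^\top w_j\big),\qquad E_{n+1}=0.$$

*Step 1: an inequality.* Fix $\lambda\in\mathbb R^m$ and $y\in\mathbb R$, and put $D=(w_i-S_{ii}z_i)\lambda$. Apply $\|Sv\|\le\|v\|$ to

$$v=(0,\dots,0,\ y,\ z_{i+1}\lambda,\dots,z_n\lambda)^\top,$$

and discard the first $i-1$ entries of $Sv$. This gives

$$(S_{ii}y+D)^2-y^2\le\lambda^\top E_{i+1}\lambda.$$

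If $S_{ii}<1$, maximizing over $y$ gives

$$D^2\le(1-S_{ii}^2)\,\lambda^\top E_{i+1}\lambda.\tag{13}$$

If $S_{ii}=1$, letting $y\to\pm\infty$ forces $D=0$, so (13) holds in that case too.

*Step 2: orthogonal matrices.* We construct $m\times m$ matrices $N_i$ with $N_i^\top N_i=E_i$, starting from $N_{n+1}=0$. Given $N_{i+1}$, inequality (13) provides a row vector $p$ with

$$w_i=S_{ii}z_i+pN_{i+1},\qquad S_{ii}^2+\|p\|^2\le1.$$

We adjust this to a unit row $(c_i,p_i)$ with $c_i\ge S_{ii}$ and $w_i=c_iz_i+p_iN_{i+1}$. There are two cases.

- If $N_{i+1}$ is singular, keep $c_i=S_{ii}$ and add to $p$ a suitable multiple of a left null vector of $N_{i+1}$.
- If $N_{i+1}$ is invertible, the continuous function $c^2+\|(w_i-cz_i)N_{i+1}^{-1}\|^2$ is at most one at $c=S_{ii}$ and at least one at $c=1$. Choose $c_i$ in between where it equals one.

Complete this row to an orthogonal matrix $O_i$, and define $N_i$ by

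$$O_i\begin{pmatrix}z_i\\N_{i+1}\end{pmatrix}=\begin{pmatrix}w_i\\N_i\end{pmatrix}.$$

Orthogonality gives $N_i^\top N_i=E_i$.

*Step 3: the confounder.* Let $u_{n+1}\sim N(0,I_m)$ be independent of the data. Define

$$\begin{pmatrix}d_i\\u_i\end{pmatrix}=O_i\begin{pmatrix}e_i\\u_{i+1}\end{pmatrix},\qquad U=u_1.$$

The entries of $(d_i,u_i)$ are orthonormal and orthogonal to $e_1,\dots,e_{i-1}$. Also, $e_i$ equals $c_id_i$ plus a linear combination of the entries of $u_i$, and $c_i>0$. Hence

$$\operatorname{span}(u_i,e_i)=\operatorname{span}(u_i,d_i)=\operatorname{span}(e_i,u_{i+1}).$$

As in Appendix B, $d_i$ is the normalized long residual, and the partial $R^2$ is $1-c_i^2\le\sin^2\theta_i$.

With $H=(H^1,\dots,H^m)$, backward induction gives $\operatorname{Cov}(u_i,H)=N_i$ and $\operatorname{Cov}(d_i,H)=w_i$. So $\operatorname{Cov}(d_a,H^k)=(Sz^k)_a=0$ for $a\in A_k$, as required. Condition 3 trivially implies condition 1. ∎

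**The dimension cannot be lowered.** Take $m$ mediators followed by $m$ outcomes, and query the joint effect of the mediators on each outcome. For a baseline vector $U$, these effects are the coefficients of $M$ in the regressions of the outcomes on $(M,U)$. The usual omitted variable formula writes the $m\times m$ bias matrix as a product with inner dimension $\dim U$, so its rank is at most $\dim U$.

Now consider $m$ independent mediator–outcome pairs, each with its own weak confounder. Their bias matrix is diagonal and nonsingular, so it requires $\dim U\ge m$.

## Appendix E: Robustness Values and Confidence Intervals

**Proof of Corollary 2.** In Appendix B, take $\varphi_n=\theta$, take $\varphi_i=0$ at every intermediate confounder, and take $\varphi_a=\pm\theta$. By (12), $k_n=\sigma_Y\sin\theta$, and each mediator multiplies $k$ by $\sec\theta$. The coordinates $x_a$ therefore have arbitrary signs and absolute values

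$$\sigma_Y\sin\theta\tan\theta\,\sec^j\theta,\qquad j=0,\dots,K-1.$$

These sum to $\sigma_Y(1+\cos\theta)(\sec^K\theta-1)$, which proves the inclusion by (8). If no intermediate confounder follows the first mediator, these points are exactly the $b(s)$, which proves the statement about equality.

The interval contains zero as soon as $\sec^K\theta\ge1+|\tilde\delta|/(\gamma_0\sigma_Y)$. Solving for $\sin^2\theta$ and using $1-e^{-y}\le y$ gives the bound on RV. ∎

**Coverage.** By Theorem 2, the true value is $\delta=\alpha^\top\beta(\varphi_0)$ for some fixed $\varphi_0$ in the box of angles. For this $\varphi_0$, it is a smooth function of $(\alpha,\Sigma)$.

Assume that the estimators of $(\alpha,\Sigma)$ are jointly asymptotically normal and consistently bootstrapped, and that the delta-method variance of this function is positive. Its percentile interval then has asymptotic coverage 95%.

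In every resample, its value lies between the two resampled endpoints of (10). The interval of Section 5.4 therefore contains this percentile interval, and its coverage is at least as large. ∎

## References

Bach, P., Chernozhukov, V., Klaassen, S., Kueck, J., Mattes, M., & Spindler, M. (2026). Sensitivity analysis for treatment effect varieties with application to difference-in-differences. arXiv:2612.31299.

Bonvini, M., Kennedy, E., Ventura, V., & Wasserman, L. (2022). Sensitivity analysis for marginal structural models. arXiv:2210.04681.

Chernozhukov, V., Cinelli, C., Newey, W., Sharma, A., & Syrgkanis, V. (2022). Long story short: Omitted variable bias in causal machine learning. arXiv:2112.13398.

Cinelli, C., & Hazlett, C. (2020). Making sense of sensitivity: Extending omitted variable bias. *Journal of the Royal Statistical Society, Series B*, 82, 39–67.

Dewilde, P., & van der Veen, A.-J. (1998). *Time-varying systems and computations*. Kluwer.

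Freidling, T., & Zhao, Q. (2023). Optimization-based sensitivity analysis for unmeasured confounding using partial correlations. arXiv:2301.00040.

Garey, M. R., Johnson, D. S., & Stockmeyer, L. (1976). Some simplified NP-complete graph problems. *Theoretical Computer Science*, 1, 237–267.

Hosman, C. A., Hansen, B. B., & Holland, P. W. (2010). The sensitivity of linear regression coefficients' confidence limits to the omission of a confounder. *Annals of Applied Statistics*, 4, 849–870.

Imbens, G. W. (2003). Sensitivity to exogeneity assumptions in program evaluation. *American Economic Review*, 93, 126–132.

Jackson, J. W., & VanderWeele, T. J. (2018). Decomposition analysis to identify intervention targets for reducing disparities. *Epidemiology*, 29, 825–835.

Lancaster, H. O. (1957). Some properties of the bivariate normal distribution considered in the form of a contingency table. *Biometrika*, 44, 289–292.

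Lance, E. C. (1969). Some properties of nest algebras. *Proceedings of the London Mathematical Society*, 19, 45–68.

Park, S., Kang, S., Lee, C., & Ma, S. (2022). Sensitivity analysis for causal decomposition analysis: Assessing robustness toward omitted variable bias. arXiv:2205.13127.

Robins, J. M. (1994). Correcting for non-compliance in randomized trials using structural nested mean models. *Communications in Statistics: Theory and Methods*, 23, 2379–2412.

Robins, J. M., Rotnitzky, A., & Scharfstein, D. O. (2000). Sensitivity analysis for selection bias and unmeasured confounding in missing data and causal inference models. In *Statistical models in epidemiology, the environment, and clinical trials* (pp. 1–94). Springer.

Sium, M. N. I. (2026). Quantifying robustness to unmeasured confounding in time-varying treatment confounder settings: An extension of E-value approach. arXiv:2602.24261.

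Tan, Z. (2025). Sensitivity models and bounds under sequential unmeasured confounding in longitudinal studies. *Biometrika*, 112, asae044.

Vansteelandt, S., & Joffe, M. (2014). Structural nested models and g-estimation: The partially realized promise. *Statistical Science*, 29, 707–731.

Yang, S., & Lok, J. J. (2018). Sensitivity analysis for unmeasured confounding in coarse structural nested mean models. *Statistica Sinica*, 28, 1703–1723.

Zhang, M., & Ding, P. (2022). Interpretable sensitivity analysis for the Baron–Kenny approach to mediation with unmeasured confounding. arXiv:2205.08030.

Zhao, Q., Small, D. S., & Bhattacharya, B. B. (2019). Sensitivity analysis for inverse probability weighting estimators via the percentile bootstrap. *Journal of the Royal Statistical Society, Series B*, 81, 735–761.
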